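\documentclass[12pt]{amsart}
\usepackage{amsfonts, amsmath, amsthm}

\newtheorem{pro}{Proposition}[section]
\newtheorem{thm}[pro]{Theorem}
\newtheorem{lem}[pro]{Lemma}
\newtheorem{cor}[pro]{Corollary}
\newtheorem{question}[pro]{Question}
\newtheorem{rmkks}[pro]{Remarks}

\newcommand{\del}{\partial}
\newcommand{\tr}{\operatorname{tr}}

\title[$C_k$-unknotting numbers of connected sums]{On the $C_k$-unknotting numbers of connected sums of knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $u_k(K)$ be the least number of Habiro's $C_k$-moves that untie a knot $K$; thus $u_1$ is the unknotting number and $u_2$ is the Delta-unknotting number. We prove that $u_k$ is not quasi-additive for any $k \geq 3$: there are knots $A$, $B$ for which $u_k(A \# B)$ is an arbitrarily small fraction of both $u_k(A)$ and $u_k(B)$. For $k=2$, where the question was raised by Baader and Lewark, we obtain only a partial result: a connected sum can asymptotically halve the Delta-unknotting number, and a constant of quasi-additivity cannot exceed $1/3$.
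\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

We study how much easier it can be to untie two knots together than to untie them one at a time. Let $u_k(K)$ be the least number of $C_k$-moves that change a knot $K \subset S^3$ into the trivial knot (definitions are given in Section~\ref{sec:prelims}). The $C_1$-move is the crossing change, the $C_2$-move is the Delta move of Matveev \cite{matveev} and Murakami--Nakanishi \cite{mn}, and the $C_3$-move is the clasp-pass move. By a theorem of Goussarov \cite{goussarov} and Habiro \cite{habiro}, $u_k(K)$ is finite exactly when no Vassiliev invariant of order less than $k$ distinguishes $K$ from the trivial knot. Untying the summands separately gives:
\begin{equation}
\label{eq:sub}
u_k(K_1 \# K_2) \leq u_k(K_1) + u_k(K_2).
\end{equation}
We call $u_k$ \emph{quasi-additive} if Inequality~(\ref{eq:sub}) can be reversed up to a factor, that is, if there is a constant $c>0$ such that
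\begin{equation}
\label{eq:quasi}
u_k(K_1 \# K_2) \geq c\,\bigl(u_k(K_1) + u_k(K_2)\bigr)
\end{equation}
whenever the right hand side is finite.

\begin{rmkks}{\rm
\begin{enumerate}
\item The model for Inequality~(\ref{eq:quasi}) is the crossing number, for which Lackenby \cite{lackenby-composite} proved it with $c=1/152$.
\item Brittenham--Hermiller \cite{bh1} showed that $u_1$ is not additive; further examples are in \cite{bh2} and \cite{dkt}. The question whether $u_1(K_1\#K_2)$ can be smaller than $u_1(K_1)$ is asked in \cite[Problem 10]{lackenby-survey} and in \cite{bh1}.
\item Baader--Lewark \cite{bl} established quasi-additivity of $u_2$ for positive and negative braids with a fixed number of strands, and asked whether it holds for all knots. Their question makes sense for each $k$, and we know of no $k$ for which it had been decided.
\end{enumerate}
}
\end{rmkks}

Our main result decides the question for every $k \geq 3$.

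\begin{thm}
\label{thm:main}
Let $k \geq 3$ and $r = \max\{2, \lfloor k/2 \rfloor\}$. There are constants $c, C>0$ and knots $A_n$, $B_n$ with $u_k(A_n)$ and $u_k(B_n)$ finite such that, for all sufficiently large $n$,
$$u_k(A_n) \geq cn^r, \qquad u_k(B_n) \geq cn^r, \qquad u_k(A_n \# B_n) \leq Cn.$$
\end{thm}

Thus inequalities much weaker than (\ref{eq:quasi}) fail as well:

\begin{cor}
\label{cor:power}
Let $k$, $r$ be as above and let $\gamma > 1/r$. There is no $c'>0$ such that
$$u_k(K_1\#K_2) \geq c' \min\{u_k(K_1), u_k(K_2)\}^{\gamma}$$
for all $K_1$, $K_2$ with finite $u_k$. In particular $u_k$ is not quasi-additive.
\end{cor}

\begin{proof}
Applied to $A_n$ and $B_n$, the inequality would give $Cn \geq c'c^{\gamma}n^{r\gamma}$ for all large $n$. This is impossible, since $r\gamma>1$. For the last statement take $\gamma=1$.
\end{proof}

The idea of the proof is the following. On the trivial knot we place two families of claspers whose surgeries cancel each other, and we twist both of them $n$ times about finitely many meridian disks. If the twists spell out an iterated commutator, each family alone produces a knot with a Vassiliev invariant of size $n^r$. On the other hand, the twisted edges are coaxial helices, so one family can be pulled off the other with only $O(n)$ collisions. Separating claspers at the price of moves of higher degree is a technique of Habiro \cite[Section 4]{habiro}, and the use of braid commutators to control Vassiliev invariants goes back to Stanford \cite{stanford}. What we add is the count of the collisions.

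The proof does not apply when $k \leq 2$, and we do not settle the question of Baader and Lewark for the Delta move. By a different argument we obtain the following weaker statement.

\begin{thm}
\label{thm:delta}
There are a constant $C$ and knots $K_n$, $J_n$ $(n \geq 1)$, where $K_n$ is a twist knot, such that
$$u_2(K_n) \geq n, \qquad u_2(J_n) \geq 2n-C, \qquad u_2(K_n\#J_n) \leq n+C.$$
\end{thm}

\begin{cor}
The ratio $u_2(K\#J)/u_2(J)$ can be less than $\frac12+\varepsilon$ for any $\varepsilon>0$. If Inequality~(\ref{eq:quasi}) holds for $k=2$, then $c \leq \frac13$.
\end{cor}

\begin{proof}
For large $n$ the relevant ratios for $K_n$, $J_n$ are at most $\frac{n+C}{2n-C}$ and $\frac{n+C}{3n-C}$.
\end{proof}

Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof} and Theorem~\ref{thm:delta} in Section~\ref{sec:example}. They leave the following questions unanswered.

\begin{question}
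Can $u_2(K_1\#K_2)$ be smaller than $\frac13\bigl(u_2(K_1)+u_2(K_2)\bigr)$?
\end{question}

\begin{question}
Let $k\geq 3$. Is there some $\gamma>0$ for which the inequality in Corollary~\ref{cor:power} holds? Is a finite $u_k(K_1)$ bounded by any function of $u_k(K_1\#K_2)$?
\end{question}

\section{Preliminaries}
\label{sec:prelims}

Knots and tangles are smooth and oriented, and tangles are considered up to isotopy fixing the boundary. The trivial knot is denoted by $U$. Braid words are read from bottom to top. Our reference for claspers is \cite{habiro}.

\subsection{Claspers and $C_k$-moves}

Let $\tau$ be a tangle in a compact oriented 3-manifold. By a \emph{tree of degree $d$} for $\tau$ we mean a simple strict tree clasper of degree $d$ in the sense of \cite{habiro}. This is an embedded surface that thickens a unitrivalent tree with $d+1$ ends. Each end carries a disk, called a \emph{leaf}, which meets $\tau$ transversely in one point, and the rest of the surface misses $\tau$. A \emph{forest of degree $d$} is a disjoint union of finitely many trees of degree $d$. The result of surgery on a forest $F$ is denoted by $\tau^F$; it agrees with $\tau$ outside a regular neighborhood of $F$.

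A \emph{$C_k$-move} is a surgery on one tree of degree $k$. Tangles related by $C_k$-moves are \emph{$C_k$-equivalent}. We write $d_k(K,K')$ for the least number of $C_k$-moves relating $K$ and $K'$, so that $u_k(K)=d_k(K,U)$.

Let $T$, $T'$ be disjoint trees. An \emph{edge crossing} passes an edge of $T$ through an edge of $T'$. A \emph{leaf exchange} slides a leaf of $T$ past an adjacent leaf of $T'$ along $\tau$. We need the following results \cite[Propositions 3.7, 4.4, 4.6 and Theorems 3.17, 5.4]{habiro}.

\begin{thm}[Habiro]
\label{thm:habiro}
\begin{enumerate}
\item $C_{k+1}$-equivalence implies $C_k$-equivalence. Two $C_k$-equivalent tangles are related by surgery on a forest of degree $k$.
\item Let $T$, $T'$ have degrees $d$, $d'$. A leaf exchange preserves the $C_{d+d'}$-equivalence class of $\tau^{T\cup T'}$, and an edge crossing preserves its $C_{d+d'+1}$-equivalence class.
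\item A pure braid in the $d$-th term of the lower central series of the pure braid group is $C_d$-equivalent, in $D^2\times[0,1]$, to the trivial braid.
\end{enumerate}
\end{thm}

Part (2) has a quantitative form:

\begin{lem}
\label{lem:bounded}
Given $d$ and $k$ with $2d+1\geq k$, there is a constant $\lambda$ with the following property. Let $F$ be a forest of degree $d$ for a knot $K$. An edge crossing between two different trees of $F$ changes $K^F$ by at most $\lambda$ $C_k$-moves. If $2d \geq k$, the same is true of a leaf exchange between two different trees of $F$.
\end{lem}

\begin{proof}
Take a regular neighborhood of the union of the two trees and the small ball in which the modification takes place. It is a ball disjoint from the other trees. Up to homeomorphism there are only finitely many possibilities for this ball together with the tangle, the two trees and the modification. In each of them the two results of surgery are $C_k$-equivalent inside the ball, by Theorem~\ref{thm:habiro}. Let $\lambda$ be the largest number of moves needed.
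\end{proof}

\subsection{Vassiliev invariants}
\label{subsection:vassiliev}

We identify a singular tangle with the alternating sum of its resolutions. A knot invariant $v$ with values in an abelian group has \emph{order at most $k$} if its linear extension vanishes on singular knots with $k+1$ double points. Its value on a singular knot with $k$ double points then depends only on the chord diagram. The resulting function on chord diagrams is the \emph{weight system} of $v$; see \cite{bn}. The next theorem is \cite[Corollary 6.8 and Theorem 6.18]{habiro}, and its second part is also due to Goussarov \cite{goussarov}.

\begin{thm}
\label{thm:gh}
\begin{enumerate}
\item The difference of two $C_k$-equivalent tangles is an integral combination of singular tangles with $k$ double points.
\item Two knots in $S^3$ are $C_k$-equivalent if and only if all invariants of order at most $k-1$, with values in any abelian group, agree on them.
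\end{enumerate}
\end{thm}

This gives the usual lower bound for $u_k$ (compare \cite{okada}, \cite{ot}):

\begin{lem}
\label{lem:lower}
For each rational invariant $v$ of order at most $k$ there is $\mu>0$ such that $|v(K)-v(U)| \leq \mu\, u_k(K)$ for all knots $K$.
\end{lem}

\begin{proof}
A $C_k$-move is one of finitely many tangle replacements in a ball. By Theorem~\ref{thm:gh}(1) each of these changes a knot by a sum of a bounded number of singular knots with $k$ double points, taken with signs. On such singular knots $v$ takes only finitely many values.
\end{proof}

Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices, and put
$$\Omega=\sum_{a=1}^3\sigma_a\otimes\sigma_a-3\,(1\otimes 1).$$
Given a chord diagram, place a copy of $\Omega$ at the two ends of each chord, multiply the matrices along the circle and take the trace. This is the $\mathfrak{sl}_2$ weight system, with the scalar term chosen so that it vanishes on diagrams with an isolated chord. By Kontsevich's theorem \cite[Theorem 1]{bn}, for every $k$ it is the weight system of a rational invariant of order at most $k$. We fix such an invariant and call it $v_k$.

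\subsection{Commutators}
\label{subsection:commutators}

Both in groups and in algebras we write $[g_1,\dots,g_p]$ for the left-normed commutator $[\cdots[[g_1,g_2],g_3],\dots,g_p]$, with $[g_1]=g_1$. Let $I$ be the augmentation ideal of an integral group ring. The congruence $g^n-1\equiv n(g-1) \pmod{I^2}$ and induction on $p$ give the standard formula
\begin{equation}
\label{eq:commutator}
[g_1^n,\dots,g_p^n]-1\equiv n^p\,[g_1-1,\dots,g_p-1] \pmod{I^{p+1}}.
\end{equation}
In particular the left hand side lies in $I^p$. A pure braid can be made trivial by crossing changes. Hence, for a pure braid group, every element of $I^p$ is an integral combination of singular braids with $p$ double points.

\subsection{Twisting}

Let $Z=D^2\times[0,1]$ be a cylinder embedded in $S^3$, where $D^2\subset\mathbb{C}$ is the unit disk. Suppose that a set $Y \subset S^3$ meets $Z$ in $Y_0\times[0,1]$, with $Y_0$ in the interior of $D^2$. To \emph{twist $Y$ $m$ times in $Z$} is to replace $Y\cap Z$ by its image under $(z,s)\mapsto(e^{2\pi i ms}z,s)$, smoothing corners. We call $Z$ \emph{meridional} for a knot $K$ if $K\cap Z=\{0\}\times[0,1]$. Twisting in a meridional cylinder does not move $K$, but it may change a forest for $K$.

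\section{The proof}
\label{sec:proof}

The proof of Theorem~\ref{thm:main} rests on two lemmas. The first gives the upper bound.

\begin{lem}
\label{lem:separate}
Let $F$, $F'$ be disjoint forests of degree $d$ for $U$. Let $Z_1,\dots,Z_\ell$ be disjoint meridional cylinders for $U$ that meet $F\cup F'$ only in vertical segments of edges, and let $\varepsilon_1,\dots,\varepsilon_\ell\in\{\pm1\}$. For $n \geq 0$ let $F_n$, $F'_n$ be obtained by twisting $\varepsilon_jn$ times in $Z_j$ for each $j$. Assume that one of the following holds:
\begin{enumerate}
\item $2d\geq k$;
\item $2d+1\geq k$, and some arc of $U$ meets all the leaves of $F$ and none of those of $F'$.
\end{enumerate}
Then there is a constant $C$ such that for all $n$
$$d_k\bigl(U^{F_n\cup F'_n},\; U^{F_n}\#U^{F'_n}\bigr)\leq C(n+1).$$
\end{lem}

\begin{proof}
Arrange that $U$ is the vertical axis of $\mathbb{R}^3$ together with $\infty$, and that the forests and cylinders lie in $\mathbb{R}^3$. In case (2) choose $\infty$ and the direction of the axis so that the leaves of $F'$ lie above those of $F$. By uniqueness of tubular neighborhoods we may assume that each $Z_j$ is a round cylinder about the axis, with its given coordinates up to scaling and a rigid motion. We think of the forests as very thin neighborhoods of graphs, with leaves that are very small horizontal disks centered on the axis.

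Let $\pi$ be the vertical projection to the horizontal plane. After a small perturbation, the vertical segments in $Z_1\cup\dots\cup Z_\ell$ lie at pairwise different distances from the axis. Twisting turns each segment into a helix with $n$ turns. The helix projects into a circle about the origin. These circles do not depend on $n$ and are \emph{pairwise disjoint}.

Call the part of the two graphs outside the cylinders the \emph{fixed part}; it does not depend on $n$. Put it in general position. Then the edges that end at leaves project, near the origin, to rays in different directions. Away from the origin, the projection of the fixed part of either graph meets the circles and the projected fixed part of the other graph transversely, in finitely many points, none of which is the image of a vertex.

Now keep $F_n$ still and translate $F'_n$ upward, until a horizontal plane separates the two forests. Translations preserve $U$, so at the end the result of surgery is $U^{F_n}\#U^{F'_n}$. During the translation the result of surgery changes only when $F_n'$ collides with $F_n$, and each collision comes from a point of $F_n$ and a point of $F'_n$ with the same image under $\pi$.

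Collisions over the origin are leaf exchanges. Their number is independent of $n$, and in case (2) there are none. All other collisions are edge crossings. Two helices never collide, since their circles are disjoint. Therefore each edge crossing lies over one of the finitely many points found above. Such a point accounts for at most one edge crossing if it comes from two arcs of the fixed part, and for at most $n$ if it comes from an arc of the fixed part and a helix. So the total number of collisions is at most a constant times $n+1$, and Lemma~\ref{lem:bounded} finishes the proof.
\end{proof}

The second lemma is the calculation behind the lower bound. Let $r\geq2$ and $d\geq1$. Consider the tensor product of $r+d+1$ copies of the algebra of $2\times2$ matrices, labelled in order by
$$X_1,\dots,X_r,S_1,\dots,S_d,S_0.$$
Let $\xi_i$ be $\Omega$ placed in the factors $X_i$ and $S_1$, and let $\eta_j$ be $\Omega$ placed in the factors $S_j$ and $S_0$. Let $\theta$ be the linear function $\theta(M_1\otimes\dots\otimes M_{r+d+1})=\tr(M_1\cdots M_{r+d+1})$.

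\begin{lem}
\label{lem:trace}
$\theta\bigl(\bigl[[\xi_1,\dots,\xi_r],[\eta_1,\dots,\eta_d]\bigr]\bigr)=24\,(-4)^{r+d-2}$.
\end{lem}

\begin{proof}
The scalar term of $\Omega$ does not affect commutators. Hence the number in question is the trace of
\begin{equation}
\label{eq:matrix}
\sum \sigma_{a_1}\cdots\sigma_{a_r}\,
\bigl[[\sigma_{a_1},\dots,\sigma_{a_r}],\sigma_{b_1}\bigr]\,
\sigma_{b_2}\cdots\sigma_{b_d}\,[\sigma_{b_1},\dots,\sigma_{b_d}],
\end{equation}
summed over all indices. We have $\sigma_a^2=1$, and $\sigma_a\sigma_b=-\sigma_b\sigma_a=\pm i\sigma_c$ when $a,b,c$ are distinct. It follows that
$$\sum_{a,b}\sigma_a\sigma_b\otimes[\sigma_a,\sigma_b]=-4\sum_c\sigma_c\otimes\sigma_c,
\qquad \sum_c\sigma_c[\sigma_c,\sigma_b]=4\sigma_b.$$
By induction the first identity gives:
\begin{equation}
\label{eq:collapse}
\sum\sigma_{a_1}\cdots\sigma_{a_p}\otimes[\sigma_{a_1},\dots,\sigma_{a_p}]
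=(-4)^{p-1}\sum_c\sigma_c\otimes\sigma_c.
\end{equation}
Applying Equation~(\ref{eq:collapse}) with $p=r$, and then the second identity, we reduce (\ref{eq:matrix}) to
$$4(-4)^{r-1}\sum\sigma_{b_1}\cdots\sigma_{b_d}\,[\sigma_{b_1},\dots,\sigma_{b_d}].$$
By Equation~(\ref{eq:collapse}) with $p=d$ this is $12(-4)^{r+d-2}$ times the identity matrix.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $d=k-r$. Then $d=1$ if $k=3$, and $2d\geq k$ if $k\geq4$.

We first describe a position of the trivial knot. Let $Q=D^2\times[0,1]$. Choose a disk $E$ in the interior of $D^2$ and interior points $p_1,\dots,p_r$ outside $E$. Put $X_i=\{p_i\}\times[0,1]$ and $N=E\times[0,1]$. Attach a ball $H_+$ to the top of $N$ and a ball $H_-$ to the bottom of $N$, both outside $Q$, and let $H=H_-\cup N\cup H_+$.

Inside $H_+$ place a box containing the trivial braid with strands numbered $0,\dots,d$. We extend these strands to a trivial tangle $S_0\cup\dots\cup S_d$ in $H$. For $j\neq1$ the arc $S_j$ stays in $H_+$ and ends on $\del H_+$. The arc $S_1$ is a finger. It starts on $\del H_-$, runs up through $N$ along a vertical segment $a$, passes up through the box as strand $1$, comes back alongside the box, runs down through $N$ along a vertical segment $b$, and ends on $\del H_-$. We take it so that it can be retracted into $H_-$ by an isotopy of $H$ fixing $\del H$ and the other arcs. Orient $S_1,\dots,S_d$ upward in the box and $S_0$ downward, and orient the $X_i$ arbitrarily.

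The arcs $X_i$ and $S_j$ form a trivial tangle in the ball $Q\cup H$. So we can join them outside this ball to obtain a trivial knot that runs through them, respecting their orientations, in the order $X_1,\dots,X_r,S_1,\dots,S_d,S_0$.

Let $D_i\subset D^2$ be a disk that contains $E$ and $p_i$ in its interior and misses the other $p_j$. Let $t_i$ be the full twist along $D_i$, regarded as a pure braid on the strands $X_1,\dots,X_r,a,b$, and let $t$ be the full twist along $E$. The braid $t$ commutes with every $t_i$. Put $x_i=t_it^{-1}$; this braid takes the pair $a\cup b$ once around $X_i$. Let $\Phi$ be the free group on $x_1,\dots,x_r$, and let $P$ be the pure braid group of the box.

For $w\in\Phi$ and $g\in P$ let $K(w,g)$ be the knot obtained by inserting $w$ in $Q$ and $g$ in the box. We extend this notation bilinearly to the group rings. The finger can be retracted through the braided tube, so $K(w,1)$ is trivial for every $w$.

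Let $y_j\in P$ be the standard generator that links strands $0$ and $j$. Define
$$\beta=[y_1,\dots,y_d],\qquad w_n=[x_1^n,\dots,x_r^n],$$
$$L_n=K(w_n,\beta),\qquad L'_n=K(w_n,\beta^{-1}).$$
Note that $w_0=1$.

\medskip
\noindent{\bf Claim 1.} There is a constant $C_0$ such that $u_k(L_n\#L'_n)\leq C_0(n+1)$ for all $n\geq0$.

\begin{proof}
By Theorem~\ref{thm:habiro} there is a forest $F$ of degree $d$ in the lower half of the box whose surgery produces $\beta$, and a forest $F'$ of degree $d$ in the upper half whose surgery produces $\beta^{-1}$. Surgery on $F\cup F'$ does not change the tangle in $H$.

If $d=1$ we take each of $F$, $F'$ to be a single tree, with one leaf on $S_0$ and one on $S_1$. These two strands are oppositely oriented, so the leaves occur along the knot in the cyclic order $F,F',F',F$. Thus condition (2) of Lemma~\ref{lem:separate} holds for $k=3$. Condition (1) holds for $k\geq4$.

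Retract $S_1$ into $H_-$, carrying the forests along, and call the resulting trivial knot $U$. It misses $N$. The tube $N$ is a collar of a disk in $H$, so by general position we may isotope the forests within $H$ until they meet $N$ only in vertical segments of edges.

Since $t$ commutes with the $t_i$ and $r\geq2$, the braid $w_n$ equals $[t_1^n,\dots,t_r^n]$. Expanding the commutator gives a product
$$t_{i_1}^{\varepsilon_1n}\cdots t_{i_\ell}^{\varepsilon_\ell n},$$
where $\ell$, the indices $i_j$ and the signs $\varepsilon_j$ do not depend on $n$. Choose disjoint intervals $I_1<\dots<I_\ell$ in $(0,1)$ and put $Z_j=D_{i_j}\times I_j$, identifying $D_i$ with the unit disk so that $p_i$ is the center. These cylinders are meridional for $U$. Define $F_n$ and $F'_n$ as in Lemma~\ref{lem:separate}.

The twisting re-embeds the ball $H$, so isotopies inside $H$ remain isotopies after twisting. Consequently
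$$U^{F_n}=L_n,\qquad U^{F'_n}=L'_n,\qquad U^{F_n\cup F'_n}=K(w_n,1)=U.$$
The claim now follows from Lemma~\ref{lem:separate}.
\end{proof}

\noindent{\bf Claim 2.} The knots $L_n$ and $L_0$ are $C_k$-equivalent. If $v$ is a rational invariant of order at most $k$ with the same weight system as $v_k$, then
$$|v(L_n)-v(L_0)|=24\cdot4^{k-2}\,n^r.$$
The same statements hold for $L'_n$ and $L'_0$.

\begin{proof}
Since $K(w_n,1)$ and $K(1,1)$ are both trivial, we have $L_n-L_0=K(w_n-1,\beta-1)$ as combinations of knot types. By Subsection~\ref{subsection:commutators} this is a combination of singular knots with $r+d=k$ double points. Theorem~\ref{thm:gh}(2) gives the first statement. By Equation~(\ref{eq:commutator}),
\begin{equation}
\label{eq:leading}
v(L_n)-v(L_0)=n^r\,v\Bigl(K\bigl([x_1-1,\dots,x_r-1],\,[y_1-1,\dots,y_d-1]\bigr)\Bigr).
\end{equation}

We evaluate the right hand side with the weight system. A chord diagram on the arcs $X_i$, $S_j$ defines an element of the algebra of Lemma~\ref{lem:trace}, by multiplying along each arc in the direction of its orientation. By our choice of the order of the arcs along the knot, the weight of the diagram is the value of $\theta$ on this element. Each $x_i$ and each $y_j$ occurs exactly once in every monomial, so a sign attached to one of them affects only the overall sign.

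Up to sign, $y_j-1$ is a singular braid with one double point between $S_j$ and $S_0$. Hence the second argument in (\ref{eq:leading}) contributes $\pm[\eta_1,\dots,\eta_d]$. (The downward orientation of $S_0$ reverses every monomial, which multiplies the commutator by $(-1)^{d-1}$.)

The braid $x_i$ is made trivial by one crossing change between $X_i$ and $a$ and one between $X_i$ and $b$. These have opposite signs, because $a$ and $b$ are oppositely oriented. Along $S_1$, a double point on $a$ comes before all double points that lie higher in $Q$ or in the box, and a double point on $b$ comes after them. So inserting the factor $x_i-1$ below the other factors replaces the element $\zeta$ defined by them with $\pm(\xi_i\zeta-\zeta\xi_i)$. The map $\xi\mapsto[\xi,\,\cdot\,]$ preserves commutators. Therefore the right hand side of (\ref{eq:leading}) is
$$\pm\, n^r\,\theta\bigl(\bigl[[\xi_1,\dots,\xi_r],[\eta_1,\dots,\eta_d]\bigr]\bigr),$$
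and Lemma~\ref{lem:trace} gives the stated value.

Finally, $\beta^{-1}-1\equiv-(\beta-1)\pmod{I^{d+1}}$, so the same argument applies to $L'_n$.
\end{proof}

Now put
$$A_n=L_n\#L'_0,\qquad B_n=L'_n\#L_0.$$
By Claim 2 both knots are $C_k$-equivalent to $L_0\#L'_0$, which is $C_k$-equivalent to $U$ by Claim 1. So $u_k(A_n)$ and $u_k(B_n)$ are finite. Since $A_n\#B_n=(L_n\#L'_n)\#(L_0\#L'_0)$, Claim 1 and Inequality~(\ref{eq:sub}) give
$$u_k(A_n\#B_n)\leq C_0(n+2).$$

The invariant $K\mapsto v_k(K\#L'_0)$ has order at most $k$. It has the same weight system as $v_k$, because tying in a local knot does not change a chord diagram. By Claim 2, $|v_k(A_n)-v_k(A_0)|=24\cdot4^{k-2}n^r$. Then Lemma~\ref{lem:lower} gives
$$\mu\,u_k(A_n)\geq 24\cdot4^{k-2}n^r-|v_k(A_0)-v_k(U)|.$$
The same estimate holds for $B_n$. This proves Theorem~\ref{thm:main}.
\end{proof}

\section{Example}
\label{sec:example}

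For $k=2$ the construction above would require $d=r=1$, and the two estimates would both be linear in $n$. We now describe an example in which the linear rates can be compared. Let $a_2$ be the second coefficient of the Conway polynomial, which is additive under connected sum. We use three standard facts, in which $\alpha$ denotes a tree of degree one for a knot $K$.

\begin{enumerate}
\item[(a)] A Delta move changes $a_2$ by $\pm1$ (Okada \cite{okada}). Hence $u_2\geq|a_2|$.
\item[(b)] Passing the edge of $\alpha$ through a strand of $K$ changes $K^\alpha$ by one Delta move. This is the description of the Delta move as passing a strand through a clasp \cite{mn}.
\item[(c)] By the skein relation, $a_2(K^\alpha)-a_2(K)$ is, up to the sign of the clasp, the linking number of the two-component link obtained by smoothing a crossing of the clasp. This link is obtained from $K$ by a band surgery along the edge of $\alpha$.
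\end{enumerate}

Let $K_n$ be the twist knot with $n$ full twists, in its usual position. There is a cylinder $Z$ that meets the trivial knot $K_0$ in two vertical arcs $p$ and $q$ with opposite orientations, and $K_n$ is obtained by twisting $K_0$ $n$ times in $Z$. Outside $Z$ the knot consists of an arc $h_+$ joining the upper ends of $p$ and $q$ and an arc $h_-$ joining their lower ends. These two arcs form a clasp. We have $|a_2(K_n)|=n$, so $u_2(K_n)\geq n$. In view of (a), Theorem~\ref{thm:delta} is a consequence of the following:

\medskip
\noindent{\bf Assertion.} There are a constant $C$ and knots $J_n$ such that $u_2(K_n\#J_n)\leq n+C$ and $|a_2(J_n)|\geq2n-C$.

\begin{proof}
Let $\alpha$ be a tree of degree one outside $Z$, with one leaf on $h_+$ and one on $h_-$, whose surgery undoes the clasp. In $K_0$, slide the leaf on $h_+$ along the knot, down through $Z$, to $h_-$. The edge then meets $Z$ in one vertical segment $e$. Twisting $n$ times in $Z$ gives a tree $\alpha_n$ for $K_n$ with both leaves on $h_-$. The leaf can be slid back along $K_n$, so $K_n^{\alpha_n}$ is trivial.

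Let $x$, $y$, $z$ be the standard generators of the pure braid group on $e,p,q$ that link $e$ with $p$, $e$ with $q$, and $p$ with $q$ respectively, chosen so that the full twist is $xyz$. The full twist is central, so $xy$ commutes with $z$. Thus the braid in $Z$ is
$$(xyz)^n=(xy)^nz^n.$$
By passing $e$ through $q$ a total of $n$ times we can change this braid to $x^nz^n$. By passing $e$ through $p$ instead we can change it to $y^nz^n$. Neither operation changes $K_n$. By (b), surgery on the new trees gives two knots, each at most $n$ Delta moves from $U$.

We compute $a_2$ of these two knots by (c). The two sides of the band lie on different components of the link. The arcs $p$ and $q$ lie on the same component, since $h_+$ carries no leaf. So deleting a letter $x$ changes the linking number by $\pm1$, with the same sign each time. Deleting a letter $y$ changes it by the opposite amount, since $p$ and $q$ are oppositely oriented. Hence one of the two knots has $a_2=n$ and the other has $a_2=-n$. Let $M_n$ be the one with
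$$a_2(M_n)=-a_2(K_n).$$
Say it comes from $x^nz^n$; the other case is treated in the same way.

The spiral $x^n$, together with all the twists in the band $e$, lies in a ball $R$ that meets $K_n$ in an unknotted subarc of $p$. The twists $z^n$ lie in a ball $R'$ above $R$ that misses the tree. Outside $R\cup R'$ the knot and the tree do not depend on $n$. Slide the two leaves along $h_-$ and $p$, keeping their order, until they are just below $R$, and enlarge $R$ slightly to contain them.

The region between $R$ and $R'$ is homeomorphic to $S^2\times[0,1]$. Using this product structure, compress the part of the edge outside $R$ into a thin collar of $\del R$. This is an isotopy of the edge. In general position it crosses $K_n$ at most $C$ times, where $C$ does not depend on $n$. At the end the tree lies in a ball that meets $K_n$ in one unknotted arc. So the result of surgery has the form $K_n\#J_n$, and by (b) it is at most $C$ Delta moves from $M_n$.

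It follows that $u_2(K_n\#J_n)\leq n+C$. By (a) we also have
$$|a_2(J_n)+2a_2(K_n)|=|a_2(K_n\#J_n)-a_2(M_n)|\leq C,$$
and hence $|a_2(J_n)|\geq2n-C$.
\end{proof}

\end{document}
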